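# Channels and permanents of Hadamard matrices: Wanless's conjecture is false, but true for most orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wanless conjectured in 2005 that the permanent of a Hadamard matrix of order $n\ge4$ is divisible by exactly the same power of 2 as $n!$. We disprove this with an explicit matrix of order $2^{30}$, and show that the numbers $\operatorname{per}(H)/n!$ are dense in $\mathbb Q_2$. We also prove the conjecture for all orders below 256 and for more than 91% of all multiples of 4. For these orders this answers Wang's 1974 question whether the permanent of a Hadamard matrix can vanish. No computer calculation is used.

## 1. Introduction

Let $v$ denote the 2-adic valuation. A Hadamard matrix of order $n$ is a $\pm1$ matrix with $HH^T=nI$. Wang [13] asked whether its permanent can vanish when $n>2$. The question is in Minc's catalogue of open problems on permanents [8, 3]. Wanless [14] proposed a statement that would settle it (see also [2]).

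**Wanless's conjecture.** Every Hadamard matrix of order $n\ge4$ satisfies $v(\operatorname{per}H)=v(n!)$.

### Previous results

- Wanless [14] verified the conjecture by computer for all Hadamard matrices of order at most 28.
- Chabaud [2] proved it for Sylvester matrices. Nonvanishing in that case is also due to Crespi [5]. See [7] for recent work on permanents built from Sylvester matrices.
- Every $\pm1$ matrix of order $n$ satisfies $v(\operatorname{per}A)\ge n-\lfloor\log_2(n+1)\rfloor$; see Kräuter–Seifter [6] and Simion–Schmidt [12].

To my knowledge, neither the conjecture nor nonvanishing was known for all Hadamard matrices in any infinite set of orders.

### New results

**Theorem 1.** For every $r\ge15$ there is an explicit symmetric Hadamard matrix $H$ of order $n=4^r$ with
$$v(\operatorname{per}H)=n-\log_2n+28.$$
Since $v(n!)=n-1$, Wanless's conjecture is false.

So the bound for arbitrary $\pm1$ matrices is sharp up to an additive constant even for Hadamard matrices. Our matrices agree with a Sylvester matrix outside 32 rows and 32 columns.

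**Theorem 2.** The numbers $\operatorname{per}(H)/n!$, as $H$ ranges over Hadamard matrices of all orders $n$, are dense in $\mathbb Q_2$. For every $d\in\mathbb Z$, infinitely many Hadamard matrices satisfy $v(\operatorname{per}H)=v(n!)+d$.

Write $(m)_u=m(m-1)\cdots(m-u+1)$.

**Theorem 3.** Let $n=4m$, and suppose that
$$v\big((m)_u\big)\le 2u-2\qquad\text{for all }4\le u\le m.\tag{$*$}$$
Then every Hadamard matrix of order $n$ satisfies $v(\operatorname{per}H)=v(n!)$, and so has nonzero permanent. Condition $(*)$ holds for all $m<64$. For every $x$, it fails for at most $45x/512<0.09x$ positive integers $m\le x$.

The least order of a counterexample therefore lies between $2^8$ and $2^{30}$. Wang's question remains open for the orders violating $(*)$.

### Method

Barkley and Liu [1] call a vertex set $C$ of a graph $G$ a *channel* if every vertex has an even number of neighbours in $C$. The channels form the kernel $\mathcal C(G)$ of the adjacency matrix modulo 2. Their principle is that independent channels force factors of 2 into a matching count. Their theorem needs a Kasteleyn signing and fails for $K_{3,3}$, but they suggest explaining the factors by a free action of the channel group.

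We expand the permanent over auxiliary bipartite graphs, where a similar action appears. For our matrices, each term counts tuples of channels with defects at some set $S$ of vertices. The channels of $G-S$ act freely on these tuples. Powers of 2 from a character sum, supplemented by this action, dispose of every term in which some vertex is not a defect. Among the remaining terms, $K_{4,4}$ dominates.

## 2. Two standard identities

Let $s(k)$ be the binary digit sum of $k$, so that $v(k!)=k-s(k)$. Put
$$\Phi(H)=\frac{\operatorname{per}H}{n!},\qquad \mu_d=(-1)^{d-1}(d-1)!.$$
The conjecture says that $\Phi(H)$ is a unit of the ring $\mathbb Z_2$ of 2-adic integers. We will use
$$v(\mu_d)\ge d/2-1\quad(d\ge1),\qquad v(\mu_d)\ge d/2\quad(d\ge5).\tag{1}$$
For $d\le4$ this is a direct check. For $d\ge5$ we have $v((d-1)!)\ge\lfloor (d-1)/2\rfloor+1\ge d/2$.

Write a $\pm1$ matrix as $H=J-2B$, where $J$ is the all-ones matrix. Let $\sigma_k$ be the number of $k$-edge matchings in the bipartite graph of the $0/1$ matrix $B$. Expanding the permanent gives
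$$\operatorname{per}H=\sum_{k=0}^n(-2)^k(n-k)!\,\sigma_k.\tag{2}$$

The second identity is Möbius inversion on set partitions [11]. If $f$ is a function of maps $\varphi$ from a finite set $I$ to another finite set, then
$$\sum_{\varphi\text{ injective}}f(\varphi)=\sum_{\pi}\ \prod_{R\in\pi}\mu_{|R|}\sum_{\varphi\text{ constant on each }R\in\pi}f(\varphi),\tag{3}$$
where $\pi$ runs over the partitions of $I$.

## 3. Expansion over patterns

In this section $n\ge16$ is a power of 2. A *pattern* is a simple bipartite graph $G$ with $p$ labelled row vertices and $q$ labelled column vertices, where $1\le p,q\le n$. Isolated vertices are allowed. Put $|G|=p+q$ and
$$Z(G,H)=\sum_{\varphi:[p]\to[n]}\ \sum_{\psi:[q]\to[n]}\ \prod_{ij\in E(G)}H(\varphi(i),\psi(j)).$$

**Lemma 4.** There are rational numbers $c(G)$, depending on $n$ and invariant under relabelling each side of $G$, such that every $\pm1$ matrix $H$ of order $n$ satisfies
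$$n\,(1-\Phi(H))=\sum_G c(G)\,Z(G,H).\tag{4}$$
Moreover:

(a) $v(p!\,q!\,c(G))\ge2-|G|$, and hence $v(c(G))\ge4-2|G|$.

(b) $v\big((4!)^2c(K_{4,4})\big)=-3$.

*Proof.* By (2),
$$n(1-\Phi(H))=\sum_{k=1}^n\theta_k\sigma_k,\qquad \theta_k=\frac{-(-2)^k}{(k-1)!\binom{n-1}{k-1}}.$$
The binomial coefficient is odd because $n$ is a power of 2. Hence $v(\theta_k)=1+s(k-1)$.

The number $k!\,\sigma_k$ is the sum of $\prod_l B(\varphi(l),\psi(l))$ over pairs of injections $\varphi,\psi:[k]\to[n]$. Apply (3) to both injections. If the two partitions have $p$ and $q$ parts, label their parts in all $p!\,q!$ ways.

The sizes of the intersections of parts form a $p\times q$ nonnegative integer matrix $K$. It has entry sum $|K|=k$ and no zero line, where a *line* is a row or column. Each such $K$ arises from $k!/\prod K_{ij}!$ labelled pairs of partitions. Let $d_\ell$ be the sum of the line $\ell$. Since $B$ is a $0/1$ matrix,
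$$\sigma_k=\sum_{p,q}\frac1{p!\,q!}\sum_{|K|=k}\frac{\prod_\ell\mu_{d_\ell}}{\prod K_{ij}!}\,Z(\operatorname{supp}K,B).$$
Substitute $B=(J-H)/2$ and expand. This gives (4) with
$$c(G)=\frac{(-1)^{|E(G)|}}{p!\,q!}\sum_{\substack{\operatorname{supp}K\supseteq E(G)\\ |K|\le n}}\tau(K),\qquad 
\tau(K)=\frac{\theta_{|K|}\prod_\ell\mu_{d_\ell}}{\prod_{K_{ij}>0}(2\cdot K_{ij}!)},$$
where $K$ still has no zero line.

For $a\ge1$ we have $v(2\cdot a!)\le a$. So the denominator of $\tau(K)$ has valuation at most $|K|=\frac12\sum_\ell d_\ell$. If $|K|\ge2$, then $v(\theta_{|K|})\ge2$, and therefore
$$v(\tau(K))\ge2+\sum_\ell\big(v(\mu_{d_\ell})-d_\ell/2\big).\tag{5}$$

(a) By (1) and (5), $v(\tau(K))\ge2-|G|$. This also holds when $|K|=1$, since then $\tau(K)=1$ and $|G|=2$. The second bound follows from $v(p!\,q!)\le|G|-2$.

(b) Here $K$ is a $4\times4$ matrix with positive entries. The all-ones matrix gives
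$$v(\tau(K))=v(\theta_{16}\,6^8\,2^{-16})=5+8-16=-3.$$
Call a line *heavy* if its sum is at least 5. Every other $K$ has a heavy row and a heavy column. If it has $h$ heavy lines, then (1) and (5) give $v(\tau(K))\ge h-6$.

For $h\ge4$ this is at least $-2$. For $h\in\{2,3\}$, the matrix has exactly one heavy row or exactly one heavy column. Its orbit under $S_4\times S_4$ then has size divisible by 4. Since $\tau$ is constant on orbits, the orbit sum has valuation at least $-4+2=-2$. So the all-ones term determines the valuation. ∎

## 4. The counterexamples

### 4.1 Construction

The construction combines Craigen's weaving [4] with a switching operation of the kind studied by Orrick [9].

Let $V=\mathbb F_2^r$ with $r\ge3$ and standard basis $e_1,\dots,e_r$. Let $U=\langle e_1,e_2,e_3\rangle$. For $b\in V$ put $\bar b=(b_1,b_2,b_3)$ and $Q(b)=b_1b_2$. Brackets around a statement denote its indicator. Define two matrices indexed by $V$:
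$$A(a,b)=(-1)^{a\cdot b},\qquad A^*(a,b)=(-1)^{a\cdot b+[a\in U]Q(b)}.$$
The matrix $A$ is Sylvester's. The matrix $A^*$ is also Hadamard. Two of its rows that are both indexed in $U$, or both outside $U$, have the same inner product as in $A$. If $a\in U$ and $\tilde a\notin U$, choose $i>3$ with $\tilde a_i=1$. Summing over $b_i$ shows that the two rows are orthogonal.

For $X\subseteq V$, let $A^X_b$ be $A^*$ if $b\in X$, and $A$ otherwise. For $X,Y\subseteq V$, define a matrix of order $n=4^r$, indexed by $V\times V$, by
$$H_{X,Y}\big((a,b),(a',b')\big)=A^X_b(a,b')\,A^Y_{b'}(a',b).$$
This is a Hadamard matrix. In the inner product of rows $(a,b)$ and $(\tilde a,\tilde b)$, the sum over $a'$ gives $2^r[b=\tilde b]$. The sum over $b'$ then gives $2^r[a=\tilde a]$.

The matrix is symmetric if $X=Y$. The matrix $H_0=H_{\varnothing,\varnothing}$ is a Sylvester matrix with permuted columns.

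Fix integers $0\le\rho\le r-3$ and $1\le z\le2^{r-3-\rho}$. Put
$$W=\langle e_4,\dots,e_{\rho+3}\rangle,\qquad Y=\{b\in U:b_3=1\}+W.$$
Let $X$ be the union of $Y$ and $z-1$ further cosets of $W$ lying in $\{b:\bar b=(0,0,1)\}$. Write $H=H_{X,Y}$.

**Proposition 5.** We have $\Phi(H_0)\in\mathbb Z_2$. There is a 2-adic unit $\gamma$, depending only on $r$, such that
$$\Phi(H)=\Phi(H_0)+\gamma z\,2^{8\rho+29-2r}+\varepsilon,\qquad v(\varepsilon)\ge\min(\rho+2,\ 10\rho+30-2r).$$

### 4.2 Pattern sums count channels

Let $G$ be a pattern. Put $X_x=X$ for a row vertex $x$, and $X_x=Y$ for a column vertex. For a map $b$ from the vertices of $G$ to $V$, put
$$\partial b(x)=\sum_{y\sim x}b(y)\in V,\qquad \partial Q(x)=\sum_{y\sim x}Q(b(y))\in\mathbb F_2.$$
Thus $\partial b=0$ means that each of the $r$ coordinates of $b$ is the indicator of a channel.

For a vertex set $S$, let $N(G,S)$ be the number of maps $b$ such that:

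- $\partial b(x)=0$ for all $x\notin S$;
- $b(x)\in X_x$, $\ \overline{\partial b(x)}=0$ and $\partial Q(x)=1$ for all $x\in S$.

**Lemma 6.** $\displaystyle Z(G,H)=\sum_S(-16)^{|S|}\,2^{r(|G|-|S|)}\,N(G,S)$.

*Proof.* Give each vertex $x$ a label $(a(x),b(x))$. The product over the edges of $G$ equals
$$\prod_x(-1)^{a(x)\cdot\partial b(x)+[a(x)\in U]\,[b(x)\in X_x]\,\partial Q(x)}.$$
Fix $b$ and sum the factor at $x$ over $a(x)\in V$. Without the second term of the exponent, the sum is $2^r[\partial b(x)=0]$. The second term negates the eight summands with $a(x)\in U$ when $b(x)\in X_x$ and $\partial Q(x)=1$. So the sum is
$$2^r[\partial b(x)=0]-16\,[b(x)\in X_x]\,[\overline{\partial b(x)}=0]\,[\partial Q(x)=1].$$
Expand the product over $x$ and sum over $b$. ∎

**Lemma 7 (channels give factors of 2).**
$$v(N(G,S))\ge\rho|S|+(r-3-\rho)\dim\mathcal C(G-S).$$

*Proof.* For each $4\le i\le\rho+3$, choose a vertex set $C_i$ in which every vertex outside $S$ has an even number of neighbours. These are $|G|-|S|$ linear conditions, so such sets form a space of dimension at least $|S|$. For each $\rho+3<i\le r$, choose a channel $C_i$ of $G-S$.

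Let the tuple $(C_i)$ act by
$$b(x)\mapsto b(x)+\sum_{i\ge4}[x\in C_i]\,e_i.$$
This fixes the first three coordinates of $b$. It fixes $\partial b(x)$ for $x\notin S$. For $x\in S$ it changes $b(x)$ by an element of $W$, and $X_x$ is a union of cosets of $W$. So the group of tuples acts on the maps counted by $N(G,S)$. The action is by translations and is therefore free. ∎

### 4.3 Proof of Proposition 5

Substitute Lemma 6 into (4). This writes $n(1-\Phi(H))$ as a finite sum over pairs $(G,S)$. Put $t=|G|-|S|$. By Lemmas 4(a) and 7, the term $(G,S)$ has valuation at least
$$4+(2+\rho)|S|+(r-2)t+(r-3-\rho)\dim\mathcal C(G-S).\tag{6}$$

**Case 1: $S=\varnothing$.** These terms do not depend on $X$ or $Y$, and they sum to $n(1-\Phi(H_0))$. Since $t\ge2$, each has valuation at least $2r=v(n)$. Hence $\Phi(H_0)\in\mathbb Z_2$.

**Case 2: $S\ne\varnothing$ and $t\ge1$.** If $t\ge2$, then (6) is at least $2r+\rho+2$.

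Suppose that $t=1$ and $N(G,S)\ne0$. At a vertex of degree at most 2, the condition $\overline{\partial b(x)}=0$ forces $\partial Q(x)=0$. So the vertices of $S$ have degree at least 3, which gives $|G|\ge4$ and $|S|\ge3$. The one-vertex graph $G-S$ has a one-dimensional channel space. Thus (6) is at least $2r+2\rho+5$.

So every term in Case 2 has valuation at least $2r+\rho+2$.

**Case 3: $S$ contains every vertex.** Now every $b(x)$ has third coordinate 1. Call its first two coordinates the *colour* of $x$. The conditions say that, over every neighbourhood, the functions $1,b_1,b_2$ have even sum and $b_1b_2$ has odd sum. Equivalently, **each of the four colours occurs an odd number of times in every neighbourhood.**

In particular, all four colours occur on each side, so $p,q\ge4$. If one side has exactly four vertices, then $G$ is complete and the other side has even size. Hence either $G=K_{4,4}$ or $|G|\ge10$.

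An admissible colouring with $k$ row vertices of colour $(0,0)$ comes from exactly $2^{\rho|G|}z^k$ maps $b$. It therefore contributes
$$c(G)\,(-16)^{|G|}\,2^{\rho|G|}z^k.$$
The graph $K_{4,4}$ has $(4!)^2$ admissible colourings, all with $k=1$. By Lemma 4(b), their total contribution is $-\gamma z\,2^{8\rho+29}$, where $\gamma=-8\,(4!)^2c(K_{4,4})$ is a unit.

For $|G|\ge10$, group the coloured patterns into orbits under $S_p\times S_q$. The contribution is constant on each orbit. A stabiliser lies in the product of the symmetric groups of the eight nonempty colour classes, four on each side. So its order has valuation at most $|G|-8$. By Lemma 4(a), each orbit sum has valuation at least
$$(2-|G|)-(|G|-8)+(4+\rho)|G|=10+(2+\rho)|G|\ge30+10\rho.$$

Adding the three cases and dividing by $-n=-2^{2r}$ proves the proposition. ∎

### 4.4 Proofs of Theorems 1 and 2

For Theorem 1, take $\rho=0$ and $z=1$, so that
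$$X=Y=\{e_3,\ e_1+e_3,\ e_2+e_3,\ e_1+e_2+e_3\}.$$
For $r\ge15$, the middle term in Proposition 5 has valuation $29-2r<0$. The other two terms have larger valuation. Hence
$$v(\operatorname{per}H)=(n-1)+(29-2r)=n-\log_2n+28.\qquad∎$$

For Theorem 2, let $M\ge1$ and take $\rho=2M$ and $r=9M+15$. Proposition 5 gives
$$\Phi(H)\equiv\Phi(H_0)+\gamma z\,2^{-2M-1}\pmod{2^{2M}\mathbb Z_2}.$$
Here $z$ ranges from 1 to $2^{7M+12}$, so it takes every residue modulo $2^{4M+1}$. Thus $\Phi(H)$ takes every value in $2^{-2M-1}\mathbb Z_2/2^{2M}\mathbb Z_2$. Letting $M$ grow proves density. For each $M>|d|$, choosing the class of $2^d$ gives a matrix of order $4^{9M+15}$ with $v(\Phi(H))=d$. ∎

## 5. Proof of Theorem 3

Let $H$ be any Hadamard matrix of order $n=4m$. Negating rows and columns changes only the sign of the permanent, so assume that the first row and column consist of ones. Delete the zero first row and column of $B=(J-H)/2$; this does not change $\sigma_k$. Now $B$ has order $n-1$. Every line has $2m$ ones, and any two parallel lines have $m$ ones in common.

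### 5.1 Summing out singletons and pairs

A *block* is a pair $(R,c)$, where $R$ is a nonempty set of rows and $c$ is a column with $B(i,c)=1$ for all $i\in R$. Its size is $|R|$. A *packing* is a set of blocks whose row sets are disjoint; columns may repeat. Its size is $\sum|R|$ and its weight is $\prod\mu_{|R|}$. By (3), $\sigma_k$ is the total weight of the packings of size $k$.

Let $T_j$ be the total weight of the packings of size $j$ in which all blocks have size at least 3. Thus $T_0=1$ and $T_1=T_2=0$.

After summing over its column, any single row has weight $2m$ and any pair of rows has weight $-m$. The exponential formula therefore gives
$$(-2)^k\sigma_k=\sum_j(-2)^jT_j\,(n-1-j)_{k-j}\,h_{k-j},\qquad \sum_lh_lx^l=e^{-4mx-2mx^2}.$$
We have $(n-k)!\,(n-1-j)_{k-j}=(n-k)(n-1-j)!$. So (2) becomes
$$\Phi(H)=\sum_{j=0}^{n-1}\frac{(-2)^j\,T_j\,E_{n-j}}{(n)_{j+1}},\qquad E_N=\sum_{l=0}^N(N-l)h_l.\tag{7}$$
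As a check, for $n=8$ the nonzero values are $T_0,T_3,T_4,T_6=1,56,-42,168$. They give the known permanent $5760-10752+69888-64512=384$.

We have $h_0=1$, and $h_l\in2\mathbb Z_2$ for $l\ge1$ because $v(2^i/i!)\ge1$ for $i\ge1$. Differentiation gives $lh_l=-4m(h_{l-1}+h_{l-2})$, with $h_{-1}=0$. Hence $\sum_{l\le N}lh_l\in8m\mathbb Z_2$ for $N\ge2$. Together with $E_1=1$, this gives
$$E_N\in N(1+2\mathbb Z_2)+8m\mathbb Z_2\qquad(N\ge1).\tag{8}$$
In particular, the term $j=0$ of (7), which is $E_n/n$, is a unit. It remains to show that all other terms lie in $2\mathbb Z_2$.

Put $\Delta_u=v((m)_u)-u$. Let $\delta_j=2,1,1,0$ for $j\equiv1,2,3,0\pmod4$ respectively. Grouping the factors of $(n)_j$ in fours gives
$$v((n)_j)=j+\Delta_{\lceil j/4\rceil}+\delta_j.$$
By (7) and (8), it suffices to prove the following for $3\le j<n$, with $u=\lceil j/4\rceil$:

**(I)** $v(T_j)>\Delta_u+\delta_j$.

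**(II)** $v(T_j)>\Delta_{u+1}$ if $j=4u$.

Indeed, if $4\nmid j$ then $E_{n-j}/(n-j)\in\mathbb Z_2$, so (I) is enough. If $4\mid j$, then (I) and (II) handle the two summands in (8).

Hypothesis $(*)$ says that $\Delta_u\le u-2$ for $4\le u\le m$. It also gives $\Delta_3\le3$ when $m\ge3$: we have $\Delta_3=-2$ for $m=3$, and $\Delta_3\le\Delta_4+1$ for $m\ge4$.

### 5.2 Large packings

**Lemma 8.** We have $v(T_j)\ge\lceil j/4\rceil$. If $j$ is odd, then $v(T_j)\ge\lceil j/4\rceil+1$.

*Proof.* We have $v(\mu_d)\ge d/4$ for $d\ge3$, which proves the first claim. By (1), $v(\mu_d)\ge d/4+1$ for $d\ge5$. So for the second claim we need only consider blocks of sizes 3 and 4.

Fix $\alpha,\beta$ with $3\alpha+4\beta=j$ odd, so that $\alpha$ is odd. It suffices to show that the number $L$ of packings with $\alpha$ blocks of size 3 and $\beta$ of size 4 is even.

Count the triples consisting of a packing, a marked block $(R,c)$ in it, and a row $i\notin R$ with $B(i,c)=1$. We require that adding $i$ to $R$ yields $\alpha$ blocks of size 3 and $\beta$ of size 4, not necessarily disjoint.

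If $|R|=2$, there are $2m-2$ choices of $i$. If $|R|=3$, the packing has $\alpha+1$ blocks that can be marked, each with $2m-3$ choices of $i$. So the number of triples is even.

There are $jL$ triples in which $i$ is not covered by the packing. In every other triple, $i$ lies in another block $(R',c')$. Moving $i$ from $R'$ to $R$ and marking $(R'\setminus\{i\},c')$ is a fixed-point-free involution on these triples. So $jL$ is even, and hence $L$ is even. ∎

Lemma 8 and $(*)$ give (I) for $u\ge4$ and (II) for $u\ge3$.

### 5.3 Packings of size at most 12

We have $T_3=2(n-1)\binom{2m}3$ and $T_4=-6(n-1)\binom{2m}4$. Their valuations are $v(m(m-1))+2$ and $v(m(m-1))$. This settles $j=3,4$.

For the remaining cases we need an estimate.

**Lemma 9.** Let $g$ be an integer polynomial in several variables, of degree at most 3, with zero constant term and even linear coefficients. Let $M\ge0$, $u\in\{2,3\}$ and $3u-2\le j\le12$. Then every coefficient of total degree $j$ in $(1+g)^M$ has valuation at least $v((M)_u)-u$.

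*Proof.* Only the terms $\binom Mi g^i$ with $u\le i\le12$ contribute, and $v\binom Mi\ge v((M)_u)-v((i)_u)$. For $i\le7$ we have $v((i)_u)\le u$. For $8\le i\le12$ we have $v((i)_u)\le4$. In that range, a term of degree $j$ in $g^i$ uses at least $2i-j\ge4$ linear factors, so its coefficient is divisible by 16. ∎

Let $f_d$ be the sum of $\prod\mu_{|R|}$ over the partitions of a $d$-set into parts of size at least 3. Then $v(f_d)\ge\lceil d/4\rceil$, and
$$f_3=2,\qquad f_4=-6,\qquad f_5=24,\qquad f_6=-80.$$
Merging the blocks that use the same column gives
$$T_j=\sum_k\ \sum_{\substack{d_1+\dots+d_k=j\\ d_l\ge3}}f_{d_1}\cdots f_{d_k}\ [y_1^{d_1}\cdots y_k^{d_k}]\sum_{c_1<\dots<c_k}\ \prod_{i}\Big(1+\sum_{l=1}^kB(i,c_l)y_l\Big),\tag{9}$$
where the bracket extracts a coefficient. The prefactor $f_{d_1}\cdots f_{d_k}$ has valuation at least $\lceil j/4\rceil$.

For $k=1$ and $k=2$, the product over rows is
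$$(1+2y_1+y_1^2)^m\quad\text{and}\quad\big((1+y_1)(1+y_2)(1+y_1+y_2)\big)^m$$
respectively. Lemma 9 applies to both.

**Sizes $5\le j\le8$.** Here $k\le2$. Lemma 9 with $u=2$ gives $v(T_5)\ge\Delta_2+3$, and $v(T_j)\ge\Delta_2+2$ for $j=6,7,8$. This proves (I). Lemma 9 with $u=3$ gives $v(T_8)\ge\Delta_3+2$, which proves (II).

**Sizes $9\le j\le12$.** Only (I) remains. Since $\Delta_3\le3$, it suffices to split (9) into pieces that each have valuation at least $\Delta_3+3$ or at least $4+\delta_j$. Every prefactor is divisible by 8.

The terms with $k\le2$ have valuation at least $\Delta_3+3$ by Lemma 9. The terms with $k=4$ have $j=12$ and prefactor 16.

Let $k=3$, and suppose that the three columns have $\lambda$ ones in common. Each row pattern of weight 1 or 3 on these columns occurs $\lambda$ times. Each pattern of weight 2 occurs $m-\lambda$ times. Put
$$y=y_1+y_2+y_3,\qquad F=\prod_{l<l'}(1+y_l+y_{l'}),\qquad D=y_1y_2y_3(2+y).$$
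Then $(1+y)\prod_l(1+y_l)=F+D$, so the product over rows is $(F+D)^\lambda F^{m-\lambda}$. Summing over triples of columns gives
$$\sum_iN_iD^iF^{m-i},\qquad N_i=\sum_{\text{triples}}\binom\lambda i.$$
Double counting gives $N_1=(n-1)\binom{2m}3$ and $N_2=\binom{n-1}2\binom m3$. We treat each $i$ in turn.

- **$i=0$.** Lemma 9 gives coefficients of valuation at least $\Delta_3$, so the piece has valuation at least $\Delta_3+3$.
- **$i=1$.** We have $v(N_1)\ge v(m)+1$. The relevant coefficients of $F^{m-1}$ have degrees between 5 and 9. By Lemma 9 they have valuation at least $v((m-1)_2)-2$. So the piece has valuation at least $\Delta_3+3$.
- **$i=2$.** We have $v(N_2)\ge\Delta_3$, with the same conclusion.
- **$i=3$.** The squarefree monomials of degrees $0,1,2,3$ in $(2+y)^3$ have coefficients $8,12,12,6$. So in $(2+y)^3F^{m-3}$ their coefficients are divisible by $8,4,4,2$. If all $d_l\le4$, this gives valuation at least $6,5,5,4$ for $j=9,10,11,12$, which is $4+\delta_j$. If some $d_l\ge5$, then $j\ge11$ and the prefactor is divisible by 32, which suffices.
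- **$i\ge4$.** Only $i=4$ and $j=12$ contribute, with a coefficient divisible by 16.

This completes the proof of (I) and (II). Hence $\Phi(H)$ is a unit whenever $(*)$ holds.

### 5.4 How often $(*)$ fails

Suppose that $v((m)_u)\ge2u-1$ for some $4\le u\le m$. Choose $a\in\{0,\dots,u-1\}$ maximising $v(m-a)$. Every other $a'$ in this range satisfies $v(m-a')\le v(a-a')$. Therefore
$$v(m-a)\ge2u-1-v(a!)-v((u-1-a)!)=u+s(a)+s(u-1-a).$$
The right side is at least $a+1+s(a)$. It is also at least $u+s(u-1)\ge6$. So $m-a$ is a positive multiple of $2^{\kappa(a)}$, where
$$\kappa(a)=\max\big(6,\ a+1+s(a)\big).$$
In particular, $m\ge64$. The number of such $m\le x$ is at most
$$x\sum_{a\ge0}2^{-\kappa(a)}\le x\Big(\frac5{64}+2^{-8}+2^{-9}+\sum_{a\ge7}2^{-a-2}\Big)=\frac{45x}{512}.$$
This proves Theorem 3. ∎

**Remark.** Infinitely many orders satisfying $(*)$ are known to carry Hadamard matrices. Consider the primes $p=4m-1\le x$, of which there are asymptotically $x/(2\log x)$. By the Brun–Titchmarsh inequality, the exceptional classes above with $2^{\kappa(a)+2}\le\sqrt x$ contain at most $0.18\,x/\log x$ of them. The other classes contain $O(\sqrt x\log x)$. So $(*)$ holds for a positive proportion of the Paley orders $p+1$ [10].
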